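\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Eigenpoint configurations in every dimension]
{A characterization of eigenpoint configurations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
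Which finite subschemes of $\PP^n$ are eigenschemes of tensors of order $d$? Beorchia and Mir\'o-Roig described the general one as a complete intersection on a surface, and obtained a converse in $\PP^3$ under a generality assumption. We prove the converse for all $n\ge 3$, with no such assumption. We then characterize all $0$-dimensional eigenschemes intrinsically: they are the Cayley--Bacharach schemes with the Betti numbers of a suitable Eagon--Northcott complex. In $\PP^3$, for $d\ge5$, they are also the solutions of an extremal problem. Finally, we determine which of them come from symmetric tensors. In particular, we find explicit necessary and sufficient conditions for $15$ points to be the eigenpoints of a cubic surface.
\end{abstract}

\maketitle

\section{Introduction}

Eigenvectors of tensors go back to Lim \cite{Lim} and Qi \cite{Qi}. In orthonormal coordinates on $\CC^{n+1}$, a tensor of order $d$ gives $n+1$ forms $g_0,\dots,g_n$ of degree $d-1$, and its eigenvectors are the nonzero solutions of
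\begin{equation}\label{eq:eigen}
g_i(x)=\lambda x_i,\qquad i=0,\dots,n,
\end{equation}
for some $\lambda\in\CC$. Their classes in $\PP^n$ are the {\em eigenpoints}, and they support a scheme, the {\em eigenscheme}. For a general tensor this is a set of $1+(d-1)+\dots+(d-1)^n$ points \cite{CS}. For $d\ge3$ these points are almost always in special position, and one would like to say exactly which configurations occur. For symmetric tensors with $n=d=3$ this is Question 16 of \cite{RS}.

In the plane the answer for arbitrary tensors is known. By \cite{ASS} for $d=3$ and \cite{BGV} in general, $d^2-d+1$ points form an eigenscheme exactly when the curves of degree $d$ through them form a net, no $d+1$ of them are collinear, and no $kd$ of them lie on a curve of degree $k$ for $2\le k\le d-1$. See also \cite{CO1}, where the problem is studied in the language of foliations. In higher dimension, \cite{CGKS} parametrizes the eigenschemes of cubic surfaces, and \cite{BGV2} characterizes the tuples of polynomials that occur as determinantal equations.

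The closest result to ours is due to Beorchia and Mir\'o-Roig. They show that a general eigenscheme in $\PP^n$ is the complete intersection of two curves on a smooth determinantal surface \cite[Theorem 3.2]{BM}. Their converse \cite[Theorem 3.4]{BM} concerns reduced schemes in $\PP^3$ lying on a general surface of degree $d$ through a line. We are not aware of any characterization of the configurations for $n\ge4$.

In this note we solve the problem for all $0$-dimensional schemes, all $n\ge 2$ and all $d\ge3$. In Theorem \ref{thm:surface} we turn the description of \cite{BM} into an equivalence for every $n\ge3$. The surface is assumed neither general nor determinantal, and the statement covers every eigenscheme that lies on a smooth surface at all. Theorem \ref{thm:main} dispenses with the surface: a finite scheme is an eigenscheme if and only if it has the Cayley--Bacharach property in degree $n(d-2)$ and the right graded Betti numbers. An equivalent condition is a system of relations of Euler--Jacobi type, together with one inequality for the Hilbert function. In $\PP^3$ much less is needed: for $d\ge5$, eigenschemes are the schemes of least degree that have this Cayley--Bacharach property and whose ideal is generated in degree $d$ (Theorem \ref{thm:extremal}). On the other hand, Proposition \ref{prop:nogo} shows that for odd $n\ge3$ there is no criterion which, like the planar one, only involves the Hilbert functions of subsets. Symmetric tensors are treated in Theorem \ref{thm:sym}, which extends to all $n$ and $d$, and reverses, a property of plane cubics due to Bateman (see \cite[Theorem 8.1]{O}). Corollary \ref{cor:15} answers Question 16.

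Our approach is to look for the eigenvalue $\lambda$ first, and for the tensor afterwards. On a surface, $\lambda$ is a rational section of $\sO(d-2)$ with a pole along a line. On a finite scheme, it is the quotient of the first two generators of the canonical module. The link between canonical modules and the Cayley--Bacharach property comes from \cite{GKR}. The idea of reading $2\times2$ minors from a presentation of the canonical module also occurs in the theory of almost Gorenstein rings \cite[Section 7]{GTT}.

\vskip 2mm
\noindent{\bf Notation.} We fix $n\ge2$ and $d\ge3$, and we set $V=\CC^{n+1}$, $R=\CC[x_0,\dots,x_n]$,
$$
a=d-2,\qquad m=n(d-2),\qquad w_k=1+(d-1)+\dots+(d-1)^k .
$$
The saturated ideal and the Hilbert function of $Z\subset\PP^n$ are $I(Z)$ and $h_Z$, with $h_Z(k)=0$ for $k<0$. We write $I_2(M)$ for the ideal of $2\times2$ minors of a matrix $M$, $\sT$ for the tangent bundle of $\PP^n$, and aCM for arithmetically Cohen--Macaulay.

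\section{Preliminaries}

Here we recall the definitions and we compute the canonical module of an eigenscheme.

\begin{definition}
A {\em partially symmetric tensor of order $d$} is a tuple $T=(g_0,\dots,g_n)$ of forms of degree $d-1$. Its eigenscheme $E(T)\subset\PP^n$ is defined by $I_2(M)$, where
$$
M=\begin{pmatrix}x_0&x_1&\cdots&x_n\\ g_0&g_1&\cdots&g_n\end{pmatrix}.
$$
If $g_i=\partial_if$ for a form $f$, the tensor is {\em symmetric} and we write $E(f)$. By an {\em eigenscheme of order $d$} we always mean a $0$-dimensional scheme of the form $E(T)$.
\end{definition}

By the Euler sequence, $T$ induces a section of $\sT(a)$ with zero scheme $E(T)$, and all sections arise in this way. So the class of eigenschemes is invariant under projectivities.

Let $Z\subset\PP^n$ be any $0$-dimensional scheme. We put
$$
A=R/I(Z)\ \subset\ \Gamma=\bigoplus_{k\in\ZZ}H^0(\sO_Z(k)).
$$
A general linear form is a unit of $\Gamma$, and $A_k=\Gamma_k$ for $k\gg0$. Let $\omega_Z=\operatorname{Ext}^n_R(A,R(-n-1))$ be the canonical module. By local duality, $(\omega_Z)_{-k}$ is the space of linear forms on $\Gamma_k$ that vanish on $A_k$.

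\begin{definition}
The scheme $Z$ has the {\em Cayley--Bacharach property} $CB(k)$ if it is locally Gorenstein and every form of degree $k$ that vanishes on a subscheme of colength one vanishes on $Z$. A {\em residue of degree $k$} is an element $\rho\in(\omega_Z)_{-k}$ such that the pairings $\Gamma_j\times\Gamma_{k-j}\to\CC$, $(u,v)\mapsto\rho(uv)$, are perfect.
\end{definition}

Equivalently, $\rho$ is a residue if $\omega_Z/A\rho$ has finite length. If $Z$ consists of distinct points $[v_i]$, a residue is a relation $\sum c_iF(v_i)=0$, valid for all $F\in R_k$, with every $c_i\ne0$.

A residue of degree $k$ exists if and only if $Z$ satisfies $CB(k)$ (compare \cite{GKR}). Indeed, both conditions force $Z$ to be locally Gorenstein. The socle at each point is then a line in $\Gamma_k$. Property $CB(k)$ says that none of these finitely many lines lies in $A_k$, and an element of $(\omega_Z)_{-k}$ is a residue exactly when it is nonzero on all of them.

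A residue $\rho$ of degree $k$ identifies $\omega_Z(-k)$ with the $A$-module $K$ given by
$$
A\subseteq K\subset\Gamma,\qquad K_j=\{u\in\Gamma_j:\ \rho(uA_{k-j})=0\}.
$$
In particular
\begin{equation}\label{eq:delta}
\dim(K/A)_j=\deg Z-h_Z(j)-h_Z(k-j).
\end{equation}

If $Z\subseteq E(T)$, the local sections $g_i/x_i$ glue to an element $\lambda\in\Gamma_a$ that satisfies \eqref{eq:eigen} in $\Gamma$. We call it the {\em eigenvalue} of $T$ on $Z$.

\begin{lemma}\label{lem:prelim}
Let $Z=E(T)$ be an eigenscheme of order $d$, with eigenvalue $\lambda$.
\begin{itemize}
\item[(1)] We have $\deg Z=w_n$ and $I(Z)=I_2(M)$. The minimal free resolution of $A$ is the Eagon--Northcott complex $0\to P_n\to\dots\to P_1\to R$, where
\begin{equation}\label{eq:betti}
P_i=\bigoplus_{j=1}^iR(-ja-i-1)^{\binom{n+1}{i+1}}.
\end{equation}
\item[(2)] There is a residue $\rho$ of degree $m$, unique up to a scalar, and
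$$
K=A\oplus\CC\lambda\oplus\dots\oplus\CC\lambda^{n-1},\qquad \rho(\lambda^n)\neq0 .
$$
\item[(3)] Every section of $\sT(a)$ vanishing on $Z$ is a multiple of the one induced by $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The minors have the expected codimension, so \cite[Theorem A2.10]{E} applies; see also \cite{CS} and \cite[Section 2]{BGV2}.

(2) We dualize the last map of the Eagon--Northcott complex. This shows that $\omega_Z$ has minimal generators $e_0,\dots,e_{n-1}$, with $\deg e_j=ja-m$, subject to $x_ie_{j+1}=g_ie_j$. Hence $e_j=\lambda^je_0$ in the graded dual of $\Gamma$. By \eqref{eq:eigen} we have $\lambda A_{>0}\subseteq A_{>0}$, so $A_{>0}$ annihilates $\omega_Z/Ae_0$. Thus $\rho=e_0$ is a residue, it spans $(\omega_Z)_{-m}$, and $K$ is as stated.

The orthogonal complement of $K_{m-a}=A_{m-a}\oplus\CC\lambda^{n-1}$ is $A_a$. As $\lambda$ is orthogonal to $A_{m-a}$ and does not lie in $A_a$, we get $\rho(\lambda^n)\ne0$.

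(3) This is known \cite{GK,CO2}, and it follows from (2). Let $T'=(g_i')$ satisfy $Z\subseteq E(T')$, with eigenvalue $\lambda'$. Then $\lambda'A_{m-a}\subseteq A_m$, so $\lambda'\in K_a$. Hence $\lambda'=c\lambda+h$ with $c\in\CC$ and $h\in R_a$, and $g_i'-cg_i-hx_i\in I(Z)_{d-1}=0$.
\end{proof}

The conditions $1,\lambda,\dots,\lambda^{n-1}\in K$ and $\lambda^n\notin K$ can be written as
\begin{equation}\label{eq:EJ}
\rho(\lambda^jF)=0\quad\text{for } 0\le j<n \text{ and } F\in R_{(n-j)a},\qquad\quad \rho(\lambda^n)\ne0 .
\end{equation}
These are analogues of the Euler--Jacobi relations for a complete intersection.

\begin{example}
Let $T=(x_0^2,\dots,x_n^2)$. The eigenpoints are the indicator vectors $v_J$ of the nonempty sets $J\subseteq\{0,\dots,n\}$, and $\lambda(v_J)=1$. By inclusion--exclusion, $\rho(F)=\sum_J(-1)^{|J|}F(v_J)$ satisfies \eqref{eq:EJ}, with $\rho(\lambda^n)=-1$.
\end{example}

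\section{Eigenschemes of partially symmetric tensors}

In this section $n\ge3$, and we characterize eigenschemes as complete intersections on surfaces. We use the line $L=\{x_2=\dots=x_n=0\}$ and, as in \cite{BM}, matrices
$$
M'=\begin{pmatrix}x_2&\cdots&x_n\\ g_2&\cdots&g_n\end{pmatrix},\qquad g_i\in R_{d-1}.
$$
If $I_2(M')$ defines a surface, this surface is aCM of degree $w_{n-2}$, by the Eagon--Northcott complex. We first show how to recognize such surfaces. We denote the hyperplane class by $H$.

\begin{lemma}\label{lem:surface}
Let $S\subset\PP^n$ be a smooth aCM surface containing $L$, with $L^2=2-d$. Then $\deg S\le w_{n-2}$. If equality holds, then $I(S)=I_2(M')$ for some forms $g_2,\dots,g_n$ with no common zero on $L$, and $S$ is simply connected.
\end{lemma}

\begin{proof}
Since $(aH+L)\cdot L=0$, we have an exact sequence
$$
0\to\sO_S(aH)\to\sO_S(aH+L)\to\sO_L\to0 .
$$
As $H^1(\sO_S(aH))=0$, some section $\lambda$ of $\sO_S(aH+L)$ has no zero on $L$. We view it as a rational section of $\sO_S(aH)$ with a simple pole along $L$. For $i\ge2$ the product $x_i\lambda$ is regular, so it is the restriction of a form $g_i$ of degree $d-1$. These forms have no common zero on $L$, because $x_2,\dots,x_n$ generate $\sO_S(H-L)$.

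We homogenize as in \cite{CS}. Let $\Sigma\subset\PP^{n+1}$ be defined by the $n-1$ equations $y^ax_i=g_i$, $i\ge2$. At the point $o=(0:\dots:0:1)$ their linear terms are $x_2,\dots,x_n$, so $\Sigma$ is a smooth surface near $o$. Let $\tilde S\subseteq\Sigma$ be the closure of the cover of $S\setminus L$ given by $y^a=\lambda(x)$. Since $\lambda$ has a simple pole, $\tilde S$ is irreducible and contains $o$. So $\tilde S$ is a component of $\Sigma$, and it is smooth at $o$. The projection from $o$ maps it onto $S$ with degree $a$, whence $\deg\tilde S=a\deg S+1$.

The degrees of the irreducible components of $\Sigma$ add up to at most $(d-1)^{n-1}=aw_{n-2}+1$ by \cite[Example 12.3.1]{F}. This gives the bound. If equality holds, then $\Sigma=\tilde S$ as sets. Any point outside $L$ where $M'$ has rank one lifts to $\Sigma$, so the scheme defined by $I_2(M')$ is supported on $S$. It is then aCM of degree $w_{n-2}=\deg S$, and therefore it equals $S$.

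Finally, $M'$ has rank exactly one along $S$. So $S$ is isomorphic to the subscheme of the $\PP^1$-bundle $\PP(\sO(1)\oplus\sO(d-1))$ over $\PP^n$ given by $vx_i=ug_i$, $i\ge2$, where $u,v$ are the fibre coordinates. This is a smooth complete intersection of $n-1$ members of the very ample tautological system. It is simply connected by the Lefschetz hyperplane theorem.
\end{proof}

\begin{remark}\label{rem:pencil}
Suppose that $g_2,\dots,g_n$ have no common zero on $L$, and let $S$ be defined by $I_2(M')$. Near a point of $L$ where $g_j\ne0$, the equations of $S$ are $x_i=x_jg_i/g_j$ for $i\ge 2$, $i\ne j$. Hence $S$ is a smooth surface there, and $x_j$ is a local equation of $L$. It follows that $\lambda=g_j/x_j$ defines a section of $\sO_S(aH+L)$ with no zero on $L$.

Now take any $g_0,g_1\in R_{d-1}$ and put $T=(g_0,\dots,g_n)$. Then $E(T)$ is the zero scheme on $S$ of the two sections
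\begin{equation}\label{eq:pencil}
x_0\lambda-g_0,\qquad x_1\lambda-g_1
\end{equation}
of $\sO_S((d-1)H+L)$. Indeed, both schemes are disjoint from $L$, and where $x_j\neq0$ with $j\ge2$, both are defined in $\PP^n$ by $g_i=x_ig_j/x_j$, $0\le i\le n$.
\end{remark}

We can now state our first result.

\begin{theorem}\label{thm:surface}
Let $n\ge3$, $d\ge3$, and let $Z\subset\PP^n$ be a $0$-dimensional scheme of degree $w_n$. The following are equivalent.
\begin{itemize}
\item[(a)] $Z$ is an eigenscheme of order $d$, and its tangent spaces have dimension at most $2$.
\item[(b)] $Z$ is the complete intersection of two curves $C_0,C_1$ on a smooth aCM surface $S$ of degree $w_{n-2}$, where:
\begin{itemize}
\item[(1)] $S$ contains a line $L$ with $L^2=2-d$ and $L\cap Z=\emptyset$;
\item[(2)] $C_0\sim C_1$, $\deg C_i=w_{n-1}$ and $C_i\cdot L=1$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
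Assume (a), say $Z=E(T)$, and regard $T$ as a map $g:V\to V$. For a line $L=\PP(U)$, let $S_L$ be the scheme where $x\wedge g(x)$ vanishes in $\bigwedge^2(V/U)$. In suitable coordinates it is defined by $I_2(M')$. We claim that $S_L$ is a smooth surface if $L$ is general. We check this along $L$, along $Z$, and elsewhere.

The lines joining $x$ and $g(x)$, for $x\notin Z$, form a family of dimension at most $n<2n-2$. A general $L$ is not one of them and misses $Z$. Then $g_2,\dots,g_n$ have no common zero on $L$, and Remark \ref{rem:pencil} applies.

Let $[v]\in Z$. The differential of $x\wedge g(x)$ at $v$ is $u\mapsto v\wedge Ju$, where $J$ is the endomorphism of $V/\CC v$ induced by $dg_v-\lambda(v)\operatorname{Id}$. Its kernel is the tangent space of $Z$, so $\operatorname{rank}J\ge n-2$. For general $U$, the image of $J$ therefore maps onto $V/(\CC v+U)$. This says that the $n-2$ local equations of $S_L$ have independent differentials at $[v]$.

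On the set of pairs $(x,L)$ with $x\notin Z\cup L$, the condition $x\in S_L$ is the vanishing of $g(x)$ in $V/(\CC x+U)$. Since $g(x)\notin\CC x$, these $n-2$ equations already have independent differentials with respect to $L$. So the incidence scheme is smooth, and generic smoothness proves the claim.

Thus $S=S_L$ is a smooth aCM surface of degree $w_{n-2}$. By Remark \ref{rem:pencil} we have $(aH+L)\cdot L=0$, and $Z$ is the complete intersection of two curves of class $(d-1)H+L$. This gives (b).

Conversely, assume (b), and apply Lemma \ref{lem:surface}. The class $D=C_0-(d-1)H-L$ satisfies $D\cdot H=D\cdot L=0$. Moreover,
$$
((d-1)H+L)^2=(d-1)^2w_{n-2}+d=w_n=C_0^2,
$$
so $D^2=0$. By the Hodge index theorem $D$ is numerically trivial. As $S$ is simply connected, $D\sim0$. Now consider
$$
0\to\sO_S((d-1)H)\to\sO_S((d-1)H+L)\to\sO_L(1)\to0 .
$$
Since $L\cap Z=\emptyset$, the equations of $C_0$ and $C_1$ restrict to a basis of $H^0(\sO_L(1))$. So do $x_0\lambda$ and $x_1\lambda$. All sections of $\sO_S((d-1)H)$ come from forms, so the pencil $\langle C_0,C_1\rangle$ has a basis of type \eqref{eq:pencil}. Hence $Z=E(T)$ by Remark \ref{rem:pencil}. The bound on tangent spaces holds because $S$ is smooth.
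\end{proof}

For $n=3$ the line need not be given in advance. So in \cite[Theorem 3.4]{BM} one can drop the generality of the surface, the existence of the line, and the assumptions that the curves are irreducible, aCM and of given genus.

\begin{corollary}\label{cor:P3}
A set $Z$ of $w_3$ points of $\PP^3$ is an eigenscheme of order $d$ if and only if it is the complete intersection of two linearly equivalent curves of degree $w_2$ on a smooth surface $S$ of degree $d$, and no $w_3-1$ of its points lie on a surface of degree $d-1$.
\end{corollary}

\begin{proof}
An eigenscheme satisfies $CB(3d-6)$, hence $CB(d-1)$, and it lies on no surface of degree $d-1$. With Theorem \ref{thm:surface}, this proves necessity.

Conversely, a general curve $C$ of the pencil is smooth by Bertini's theorem, and connected because it is nef and big. It lies on no surface of degree less than $d$, because $w_2>d(d-1)$. By Halphen's bound \cite[Th\'eor\`eme 3.1]{GP}, the genus of such a curve of degree $w_2$ satisfies $2g(C)-2\le w_3+(d-4)w_2$, with equality only if $C$ is linked to a plane curve by two surfaces of degree $d$. Equality holds here by adjunction. By liaison, the equation of the plane gives a nonzero section of $\omega_C(5-2d)=\sO_C(C-(d-1)H)$. It lifts to $S$, since $H^1(\sO_S(1-d))=0$. So $C-(d-1)H$ is the class of an effective divisor of degree one, that is, of a line $L$. By adjunction $L^2=2-d$, and so $C\cdot L=1$.

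If $L$ met $Z$, the pencil would have a member $L+D$, with $D$ cut by a surface of degree $d-1$. This surface would contain $D\cdot C=w_3-1$ points of $Z$. Hence $L\cap Z=\emptyset$, and Theorem \ref{thm:surface} applies.
\end{proof}

\section{Intrinsic characterizations}

We now look for conditions that involve only $Z$. They hold for arbitrary scheme structures. We put $\varepsilon=1$ if $d=3$ and $n\ge3$, and $\varepsilon=0$ otherwise.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $d\ge3$, and let $Z\subset\PP^n$ be a $0$-dimensional scheme. The following are equivalent.
\begin{itemize}
\item[(a)] $Z$ is an eigenscheme of order $d$.
\item[(b)] $Z$ satisfies $CB(m)$ and has the graded Betti numbers \eqref{eq:betti}.
\item[(c)] There are a residue $\rho$ of degree $m$ and an element $\lambda\in\Gamma_a$ satisfying \eqref{eq:EJ}, and
$$
h_Z(d-1)+h_Z(m-d+1)\ge\deg Z-\varepsilon .
$$
\end{itemize}
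\end{theorem}

\begin{proof}
Lemma \ref{lem:prelim} and \eqref{eq:delta} show that (a) implies (b) and (c).

Assume (b), and fix a residue of degree $m$. By dualizing the resolution of $A$ we obtain the minimal resolution of $K$:
$$
\dots\to G_2\to\bigoplus_{j=1}^{n-1}R(-ja-1)^{n+1}\to\bigoplus_{j=0}^{n-1}R(-ja)\to K\to0,
$$
where $G_2$ is generated in degrees at least $2a+2$. We may take $1$ as the generator of degree $0$, and we call $\lambda$ the generator of degree $a$. By minimality, the $n+1$ relations $r_0,\dots,r_n$ of degree $a+1$ involve no other generator. So $r_i$ reads $\ell_i\lambda-g_i=0$, with $\ell_i\in R_1$ and $g_i\in R_{d-1}$.

The forms $\ell_i$ are linearly independent. Indeed, if $\sum t_i\ell_i=0$, then $\sum t_ig_i\in I(Z)_{d-1}=0$. So $\sum t_ir_i$ is the zero relation, and all $t_i$ vanish. We may therefore assume $\ell_i=x_i$. Then the minors $x_ig_j-x_jg_i$ lie in $I(Z)$.

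These minors are linearly independent as well. Otherwise $\sum t_{ij}x_ig_j=0$ for some nonzero skew-symmetric scalar matrix $(t_{ij})$. Since also $\sum t_{ij}x_ix_j=0$, the expression $\sum t_{ij}x_ir_j$ would be a nonzero second syzygy of $K$ of degree $a+2<2a+2$. Now $I(Z)$ is generated by $\binom{n+1}2$ forms of degree $d$, so it is generated by the minors. This proves (a).

Assume (c). Then $\lambda,\dots,\lambda^{n-1}\in K$ and $\lambda^n\notin K$, and $\dim(K/A)_{a+1}\le\varepsilon$ by \eqref{eq:delta}. We claim that the elements $x_i\lambda\in K_{a+1}$ lie in $A$. This is clear if $\varepsilon=0$. If $\varepsilon=1$, then $a=1$, and the linear form $u\mapsto\rho(u\lambda^{n-2})$ on $K_2$ vanishes on $A_2$ but not on $\lambda^2$. Its kernel is thus $A_2$, and it contains $x_i\lambda$ by \eqref{eq:EJ}. So we can write $x_i\lambda=g_i$ with $g_i\in R_{d-1}$, and $Z\subseteq E(T)$ for $T=(g_0,\dots,g_n)$.

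The main point is that $E(T)$ is finite. We may replace $\lambda$ by $\lambda+h$ and $g_i$ by $g_i+hx_i$, with $h\in R_a$; this affects neither \eqref{eq:EJ} nor $E(T)$. For general $h$, it makes $\lambda$ a unit of $\Gamma$. Let $G=\frac1{d-1}(\partial_jg_i)$, so that $g=Gx$. Then $(\lambda\operatorname{Id}-G)x=0$ over $\Gamma$, whence $\det(\lambda\operatorname{Id}-G)=0$. Expanding and dividing by $\lambda$, we get
$$
\lambda^n\equiv\pm\,\lambda^{-1}\det G\pmod K .
$$
So $\lambda^{-1}\det G\notin K$, whereas $\lambda^{-1}g_i=x_i\in A$. It follows that $\det G\notin(g_0,\dots,g_n)$.

We now use the criterion of Dutta and Roberts \cite{DR}: if $\underline x$ is a system of parameters of a Cohen--Macaulay local ring $B$, then $\underline g=G\underline x$ is a system of parameters if and only if multiplication by $\det G$ is injective from $B/(\underline x)$ to $B/(\underline g)$. Applied to the localization of $R$ at the origin, it shows that the $g_i$ have no common zero in $\PP^n$. Hence the subscheme of $\PP^{n+1}$ defined by $y^ax_i=g_i$, $0\le i\le n$, misses the hyperplane $y=0$ and is finite. Every eigenpoint lifts to it, so $E(T)$ is finite.

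Finally, $\rho$ composed with the restriction to $Z$ is a nonzero element of $(\omega_{E(T)})_{-m}$. By the proof of Lemma \ref{lem:prelim}(2), it is a residue on $E(T)$. It vanishes on the ideal of $Z$ in $E(T)$, so this ideal is zero and $Z=E(T)$.
\end{proof}

\begin{remark}
Condition (c) does not prescribe the degree of $Z$, and it can be tested by linear algebra. By Lemma \ref{lem:prelim}(2), if $Z$ is an eigenscheme then the equations \eqref{eq:EJ} with $j=0$ determine $\rho$ up to a scalar, and those with $j=1$ determine $\lambda$ up to a scalar and modulo $A_a$. So there is only one pair $(\rho,\lambda)$ to try, and the tensor is recovered from $g_i=x_i\lambda$. For $n=2$, the equivalence of (a) and (b) is close to the Hilbert--Burch criterion of \cite[Proposition 5.2]{ASS}.
\end{remark}

In $\PP^3$, and for $d\ge4$, the Betti numbers can be deduced from the degree.

\begin{theorem}\label{thm:extremal}
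Let $d\ge4$. Let $Z\subset\PP^3$ be a $0$-dimensional scheme that satisfies $CB(3d-6)$ and whose ideal is generated by forms of degree $d$. Then
$$
\deg Z\ge w_3=d(d^2-2d+2).
$$
Equality holds if and only if either $Z$ is an eigenscheme of order $d$, or $d=4$ and $I(Z)$ is generated by the submaximal Pfaffians of a $5\times5$ skew-symmetric matrix of quadrics.
\end{theorem}

\begin{proof}
Both kinds of schemes have degree $w_3$; for the second this follows from the resolution $0\to R(-10)\to R(-6)^5\to R(-4)^5\to R$. So we assume $\deg Z\le w_3$, and we show that $Z$ is of one of these kinds. Recall that if $Z_1,Z_2$ are linked by a complete intersection $X$ of type $(d_1,d_2,d_3)$, then $I(Z_2)/I(X)\cong\omega_{Z_1}(4-d_1-d_2-d_3)$; see \cite[Section 21.10]{E}.

Choose a regular sequence $f_1,f_2,f_3\in I(Z)_d$, defining $X$, and let $Z'$ be linked to $Z$ by $X$. A residue of degree $3d-6$ on $Z$ corresponds to a quadric $q\in I(Z')$ such that
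$$
N=I(Z')/(q,f_1,f_2,f_3)\cong(K/A)(-2)
$$
has finite length. After a general linear change of the $f_i$, the forms $q,f_1,f_2$ define a complete intersection $X'$. Let $Y$ be linked to $Z'$ by $X'$. Then $\deg Y=2d^2-d^3+\deg Z\le2d$. Comparing the two descriptions of $\omega_{Z'}$, we find
\begin{equation}\label{eq:link}
(I(Z)/I(X))_k\cong(I(Y)/I(X'))_{k-a}\qquad\text{for all }k.
\end{equation}
For $k=d-1$ this shows that $Y$ lies on no plane. Since $N$ has finite length, $f_3$ gives a residue of degree $a$ on $Y$, and the analogue of $K/A$ for $Y$ is $N(d)$. So \eqref{eq:delta} yields
\begin{equation}\label{eq:deltaY}
\dim(K/A)_{a+i}=\deg Y-h_Y(i)-h_Y(a-i)\qquad\text{for all }i.
\end{equation}

Put $\eta_k=h_Y(k)-h_Y(k-1)$. This is the Hilbert function of a general Artinian reduction $\bar R/\bar I$ of $Y$. We have $\eta_0=1$ and $\eta_1=3$. From \eqref{eq:deltaY} with $i=0,1$ we get
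$$
\eta_{a+1}\ge1,\qquad \sum_{k\ge a}\eta_k\ge4 .
$$
We use two further facts. First, $\eta_k\le k$ implies $\eta_{k+1}\le\eta_k$, by Macaulay's theorem \cite[Theorem 4.2.10]{BH}. Second, $\eta_{a+1}=1$ implies $\eta_{a+2}=0$. Otherwise $\eta_{d-1}=\eta_d=1$, and by Gotzmann's persistence theorem \cite[Theorem 4.3.3]{BH} the forms of $\bar I_d$ would have a common zero in $\PP^2$. This is impossible, because $\bar I$ contains a regular sequence of degrees $2,d,d$.

If $\eta_k=1$ for some $2\le k\le a$, these facts give $\sum_{k\ge a}\eta_k=2$, a contradiction. So $\eta_k\ge2$ for $2\le k\le a$, and
$$
\deg Y\ge1+3+2(a-2)+4=2d .
$$
Equality must hold throughout. Hence $\eta_k=2$ for $2\le k<a$, and $(\eta_a,\eta_{a+1})$ is $(2,2)$ or $(3,1)$. By the first fact, $(3,1)$ occurs only if $a=2$.

If $\eta=(1,3,3,1)$, then $K=A$ by \eqref{eq:deltaY}, so $A$ is Gorenstein. By \eqref{eq:link}, $I(Z)$ is generated by five quartics. The Buchsbaum--Eisenbud theorem \cite[Theorem 3.4.1]{BH} gives the Pfaffian description.

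Otherwise $\eta=(1,3,2,\dots,2)$. By \eqref{eq:deltaY}, $K/A$ has dimension one in degrees $a$ and $2a$, and vanishes elsewhere. As $a\ge2$, it is annihilated by the variables, so $K$ has three minimal generators, of degrees $0,a,2a$. By \eqref{eq:link}, $\dim I(Z)_d=6$. Thus the third and the first module in the resolution of $A$ are the $P_3$ and $P_1$ of \eqref{eq:betti}. Moreover, \eqref{eq:link} determines $h_Z$. An eigenscheme satisfies our hypotheses and is not arithmetically Gorenstein, so it falls in the present case and has this same Hilbert function. Therefore the second module is $P_2$, and $Z$ is an eigenscheme by Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The inequality fails for $d=3$: the Pfaffians of a general $7\times7$ skew-symmetric matrix of linear forms are cubics, and they define $14$ points satisfying $CB(3)$. Nor does it extend to all $n$. In $\PP^9$, take the minors of a general $2\times6$ matrix with rows of degrees $2$ and $d-2$, and add four general forms of degree $d$. As in Lemma \ref{lem:prelim}, the resulting scheme has a residue of degree $9(d-2)$. Its degree is $d^4\sum_{i=0}^52^i(d-2)^{5-i}=d^9-8d^8+28d^7+\cdots$, while $w_9=d^9-8d^8+29d^7+\cdots$.
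\end{remark}

The next result explains why our conditions look different from the planar ones.

\begin{proposition}\label{prop:nogo}
Let $n\ge3$ be odd and let $d\ge3$. There are a set $Z\subset\PP^n$ which is not an eigenscheme of order $d$, a reduced eigenscheme $Z'$ of order $d$, and a bijection $Z\to Z'$ that preserves the Hilbert function of every subset. Moreover, $Z$ is cut out as a scheme by forms of degree $d$.
\end{proposition}

\begin{proof}
Write $n=2r-1$. A symplectic form on $V$ gives an exact sequence
$$
0\to\sN\to\sT\xrightarrow{\ \alpha\ }\sO(2)\to0,
$$
where $\sN\cong\sN^\vee(2)$ is a twisted null correlation bundle. It is a quotient of $\Omega^1(2)$, so $\sN(a)$ is globally generated and ample. A general section $s$ of $\sN(a)\subset\sT(a)$ thus vanishes on a smooth curve $C$, and $\omega_C=\sO_C(m-d)$ by adjunction. We claim that
\begin{equation}\label{eq:rao}
h^1(\sI_C(k))\le1\ \text{ for }k\in\{a,2a,\dots,(r-1)a\},\qquad h^1(\sI_C(k))=0\ \text{ otherwise.}
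\end{equation}
Put $\sM_j=\bigwedge^j\sN^\vee$. The Koszul complex of $s$ gives $h^1(\sI_C(k))\le\sum_{j=1}^{n-1}h^j(\sM_j(k-ja))$. We use the sequences $0\to\sM_{j-1}(-2)\to\Omega^j\to\sM_j\to0$, and Bott's formula: for $0<i<n$, the group $H^i(\Omega^j(k))$ is $\CC$ if $i=j$ and $k=0$, and it vanishes otherwise. Writing $H^i_*$ for the sum over all twists, for $j<r$ we get injections
$$
H^{j+1}_*(\sM_{j-1})\hookrightarrow H^{j+2}_*(\sM_{j-2})\hookrightarrow\dots\hookrightarrow H_*^{2j}(\sO)=0,
$$
so $H^j_*(\sM_j)$ is a quotient of $H^j_*(\Omega^j)=\CC$. For $j\ge r$ we get surjections
$$
0=H_*^{2j-n}(\sM_n)\twoheadrightarrow\dots\twoheadrightarrow H_*^{j-1}(\sM_{j+1})\twoheadrightarrow H^j_*(\sM_j).
$$
This proves \eqref{eq:rao}. In particular, $C$ is connected.

Let $Z$ be the section of $C$ by a general form $F$ of degree $d$. It is cut out by $F$ and by the minors of a tensor inducing $s$. Since $s$ vanishes on $Z$, Lemma \ref{lem:prelim}(3) shows that $Z$ is not an eigenscheme of order $d$.

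Put $b(k)=h^0(\sO_C(k))-h^0(\sO_C(k-d))$. Then $h_Z(k)\ge b(k)-h^1(\sI_C(k))$, and $b(k)+b(m-k)=\deg Z$ by Riemann--Roch. Hence \eqref{eq:rao} gives
\begin{equation}\label{eq:sum}
h_Z(k)+h_Z(m-k)\ge\deg Z-\delta(k),
\end{equation}
where $\delta(k)=1$ for $k\in\{a,2a,\dots,(n-1)a\}$ and $\delta(k)=0$ otherwise.

Choose $v\in H^0(\sT(a))$ with $\alpha(v)=F$. On the hypersurface $F=0$, the section $s+tv$ takes values in $\sN(a)$; let $Z_t$ be its zero scheme there. As $Z_0=Z$ is reduced of the expected dimension, $Z_t$ is a deformation of $Z$ for small $t$. For $t\ne0$ it is the whole zero scheme of $s+tv$ in $\PP^n$, because $\alpha(s+tv)=tF$. So $Z'=Z_t$ is a reduced eigenscheme for small $t\ne0$. By Lemma \ref{lem:prelim}(2) it gives equality in \eqref{eq:sum}, and $h_Z\le h_{Z'}$ by semicontinuity. Hence $h_Z=h_{Z'}$.

Finally, apply the uniform position theorem \cite[Chapter III, \S1]{ACGH} to the $d$-uple embedding of $C$. It shows that every subset $W\subseteq Z$ has $h_W=\min(|W|,h_Z)$. By semicontinuity the same holds for the subsets of $Z'$.
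\end{proof}

We do not know whether Proposition \ref{prop:nogo} holds for all even $n\ge4$.

\section{Eigenschemes of symmetric tensors}

It remains to single out the eigenschemes of symmetric tensors. This depends on the quadratic form, which enters through the Laplacian $\Delta=\sum\partial_i^2$. If a form $F$ is singular at $[v]$, we call the quadratic part of $u\mapsto F(v+u)$ its {\em tangent quadric} at $[v]$. This quadric is harmonic if and only if $\Delta F(v)=0$. For $n=2$ and $d=3$, the necessity of condition (c) below is Bateman's theorem \cite[Theorem 8.1(i)]{O}.

\begin{theorem}\label{thm:sym}
Let $Z\subset\PP^n$ satisfy the conditions of Theorem \ref{thm:main}. The following are equivalent.
\begin{itemize}
\item[(a)] $Z=E(f)$ for some form $f$ of degree $d$.
\item[(b)] Whenever $\sum\ell_kF_k=0$ with $\ell_k\in R_1$ and $F_k\in I(Z)_d$, we have $\sum\ell_k\Delta F_k=0$.
\end{itemize}
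If $Z$ is reduced, they are also equivalent to:
\begin{itemize}
\item[(c)] Every hypersurface of degree $d$ that contains $Z$ and is singular at a point of $Z$ has a harmonic tangent quadric at that point.
\end{itemize}
\end{theorem}

\begin{proof}
Write $Z=E(T)$ and $F_{ij}=x_ig_j-x_jg_i$. By Lemma \ref{lem:prelim}(1), the $F_{ij}$ with $i<j$ form a basis of $I(Z)_d$, and their linear syzygies are spanned by $x_iF_{jk}-x_jF_{ik}+x_kF_{ij}=0$. So (b) is the vanishing of the forms
$$
\Theta_{ijk}=x_i\Delta F_{jk}-x_j\Delta F_{ik}+x_k\Delta F_{ij}\in R_{d-1},\qquad i<j<k .
$$
Put $c_{ij}=\partial_ig_j-\partial_jg_i$. From $\Delta F_{ij}=2c_{ij}+x_i\Delta g_j-x_j\Delta g_i$ we obtain
$$
\Theta_{ijk}=2(x_ic_{jk}-x_jc_{ik}+x_kc_{ij})=-2(\partial_iF_{jk}-\partial_jF_{ik}+\partial_kF_{ij}).
$$
If (a) holds, we can take $g_i=\partial_if$, and then all $\Theta_{ijk}$ vanish. Conversely, by \cite[Theorem 3.4]{BGV2}, forms $F_{ij}$ of degree $d$ that satisfy
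$$
x_iF_{jk}-x_jF_{ik}+x_kF_{ij}=\partial_iF_{jk}-\partial_jF_{ik}+\partial_kF_{ij}=0
$$
for all $i<j<k$ are equal to $x_i\partial_jf-x_j\partial_if$ for some $f\in R_d$. So (b) implies (a).

Now let $Z$ be reduced, and let $[v]\in Z$. The elements of $I(Z)_d$ are the forms $t(x\wedge g(x))$, where $t$ is a linear form on $\bigwedge^2V$. The differential of $x\wedge g(x)$ at $v$ has rank $n$ and takes values in $v\wedge V$, so its image is $v\wedge V$. This is the kernel of multiplication by $v$ from $\bigwedge^2V$ to $\bigwedge^3V$. Hence the elements of $I(Z)_d$ that are singular at $[v]$ are spanned by the forms $v_iF_{jk}-v_jF_{ik}+v_kF_{ij}$. Their Laplacians take the values $\Theta_{ijk}(v)$ at $v$. Thus (c) says that all $\Theta_{ijk}$ vanish on $Z$. Since $I(Z)_{d-1}=0$, this is equivalent to (b).
\end{proof}

\begin{remark}
The proof shows that it is enough to check (c) at a set of points of $Z$ that lies on no hypersurface of degree $d-1$.
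\end{remark}

We close with the answer to \cite[Question 16]{RS}.

\begin{corollary}\label{cor:15}
Fifteen distinct points $[v_1],\dots,[v_{15}]$ of $\PP^3$ are the eigenpoints of a cubic surface if and only if the following conditions hold.
\begin{itemize}
\item[(1)] They do not lie on a quadric.
\item[(2)] There are $c_i\in\CC\setminus\{0\}$ and $\lambda_i\in\CC$ such that
$$
\sum c_iv_i^{\otimes3}=0,\qquad\sum c_i\lambda_iv_i^{\otimes2}=0,\qquad\sum c_i\lambda_i^2v_i=0,\qquad\sum c_i\lambda_i^3\ne0 .
$$
\item[(3)] Every cubic through the fifteen points that is singular at one of them has a harmonic tangent quadric there.
\end{itemize}
Conditions {\rm(1)} and {\rm(2)} alone characterize the eigenpoints of partially symmetric tensors.
\end{corollary}

\begin{proof}
Condition (1) is necessary by Lemma \ref{lem:prelim}(1), and it gives $h_Z(2)+h_Z(1)=14$. Condition (2) is \eqref{eq:EJ}. Now apply Theorems \ref{thm:main} and \ref{thm:sym}.
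\end{proof}

\end{document}
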